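\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\rd}{\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{df}{Definition}

\title[Khintchine's Theorem]{Khintchine's Theorem for Del Pezzo Surfaces
and Blow-ups of Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83; 11D45, 14G05, 37A17}

\begin{document}

\begin{abstract}
We prove an analogue of Khintchine's theorem for every split del Pezzo
surface of degree at least four other than $\PP^1\times\PP^1$. The critical
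series involves the power of the logarithm that occurs in Manin's conjecture.
The divergence half is proved for all smooth blow-ups of projective space,
including split del Pezzo surfaces of degree one, two and three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to determine how well a typical real point of a
variety can be approximated by rational points of the same variety. Let $X$ be
a smooth projective variety over $\Q$ of dimension $n\geq2$, let $H$ be the
height attached to an adelic metric on its anticanonical bundle, and let
$\dist$ be a Riemannian distance on $X(\R)$. For a non-increasing function
$\psi:(0,\infty)\to(0,\infty)$ and a point $\theta\in X(\R)$, we study the
inequality
\begin{equation}\label{approx}
  \dist(\theta,x)\leq\psi(H(x)),\qquad x\in X(\Q).
\end{equation}
For $X=\PP^n$, Khintchine \cite{Khi26} showed that (\ref{approx}) has
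infinitely many solutions for almost all $\theta$ if $\sum_k\psi(k)^n$
diverges, and for almost no $\theta$ otherwise.

The problem of building such a theory on other varieties goes back to Lang
\cite{Lan65}, who raised it for groups and their homogeneous spaces. Theorems
of Khintchine type are now known for spheres \cite{KMe15}, for quadrics
\cite{FKMS22} and for flag varieties \cite{Sax20}, and there are results for
homogeneous spaces of semisimple groups \cite{GGN14}. All of these rest on a
transitive group action. On other varieties attention has centred on the
approximation of algebraic points, as in \cite{MR15} and \cite{Hua17}.

It is not hard to guess what the series should be. Let $\rho=\rank\Pic(X)$.
When $X$ is Fano, Manin's conjecture \cite{FMT89,Pey03} predicts in particular
that
\begin{equation}\label{Manin}
  \#\{x\in X(\Q)\setminus\Upsilon:H(x)\leq B\}\ll B(\log B)^{\rho-1}
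  \qquad(B\geq2)
\end{equation}
for some thin set $\Upsilon\subset X(\Q)$. Adding up the volumes of the balls
in (\ref{approx}) then leads to
\begin{equation}\label{series}
  \sum_{k\geq2}\psi(k)^n(\log k)^{\rho-1}.
\end{equation}
This guess can be wrong, because the balls may overlap heavily. We shall see
in Section~\ref{subsec:example} that it is already wrong for
$\PP^1\times\PP^1$. Our first result says that this is the only exception
among split del Pezzo surfaces of degree at least four.

\begin{thm}\label{thm:dP}
Let $X$ be a split smooth del Pezzo surface over $\Q$ of degree at least four,
other than $\PP^1\times\PP^1$. If (\ref{series}) diverges, then (\ref{approx})
has infinitely many solutions for almost all $\theta\in X(\R)$. If
(\ref{series}) converges, then it has finitely many solutions for almost all
$\theta\in X(\R)$.
\end{thm}

In degrees four and five these surfaces have finite automorphism groups, and
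we know of no earlier theorem of this kind for a Fano variety with that
property. One consequence is that almost every real point detects the Picard
rank, through the formula
$$\limsup_{H(x)\to\infty}
\frac{-\log\left(H(x)\dist(\theta,x)^2\right)}{\log\log H(x)}=\rho.$$

Theorem~\ref{thm:dP} is a special case of a result in all dimensions. We call
an open subset $W\subset\PP^n$ \emph{big} if its complement has codimension at
least two. We assume that $X$ contains an open subset which is isomorphic over
$\Q$ to a big open subset of $\PP^n$. This holds whenever there is a birational
morphism $X\to\PP^n$, and it is unaffected by modifications of $X$ in
codimension two. Write $\mathcal{A}(\psi,\Upsilon)$ for the set of
$\theta\in X(\R)$ for which (\ref{approx}) has infinitely many solutions
$x\notin\Upsilon$.

\begin{thm}\label{thm:main}
Suppose that $X$ contains a big open subset of $\PP^n$, and let
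$\Upsilon\subset X(\Q)$ be any thin set.
\begin{enumerate}
\item[(a)] If (\ref{series}) diverges, then $\mathcal{A}(\psi,\Upsilon)$ has
full measure in $X(\R)$.
\item[(b)] If (\ref{series}) converges and (\ref{Manin}) holds, then
$\mathcal{A}(\psi,\Upsilon)$ has measure zero.
\end{enumerate}
\end{thm}

The substance lies in part (a), which is unconditional. For example, almost
every real point $\theta$ of a split smooth cubic surface satisfies
$$\dist(\theta,x)\leq H(x)^{-1/2}(\log H(x))^{-7/2}$$
for infinitely many rational points $x$. Part (b) is the Borel--Cantelli lemma.
We do not prove (\ref{Manin}) in any new case, so for smooth del Pezzo surfaces
of degree at most three the convergence half remains conditional.

Both halves are unconditional for every $X$ as in Theorem~\ref{thm:main} for
which (\ref{Manin}) is known. This includes smooth toric blow-ups of $\PP^n$
\cite{BT98}, blow-ups of $\PP^n$ along a smooth subvariety of a hyperplane
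\cite{CT02}, and the minimal desingularisation of Cayley's cubic surface
\cite{HB03}. In all these cases we also obtain the analogue of Jarn\'ik's
theorem on Hausdorff measures.

\begin{thm}\label{thm:Jarnik}
Let $X$ and $\Upsilon$ be as in Theorem~\ref{thm:main}, and assume that
(\ref{Manin}) holds and that $\psi(t)\to0$ as $t\to\infty$. For $0<s<n$, the
$s$-dimensional Hausdorff measure of $\mathcal{A}(\psi,\Upsilon)$ is zero if
$\sum_{k\geq2}\psi(k)^s(\log k)^{\rho-1}$ converges, and is infinite otherwise.
\end{thm}

Khintchine's theorem for $\PP^n$ accounts for none of the logarithms in
(\ref{series}). They come from the $\rho-1$ divisors on $X$ which are
contracted in $\PP^n$. A rational point meets these divisors modulo certain
integers $d_1,\ldots,d_{\rho-1}$, which are among its coordinates on a
universal torsor, and its height on $X$ drops as the $d_i$ grow. For fixed
$d_i$ this is approximation subject to congruence conditions, as studied by
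Nesharim, R\"uhr and Shi \cite{NRS20}. A fixed modulus gains only a constant
factor, however. We need the $d_i$ to range up to a power of the height, and we
need to control how points with different $d_i$ interact.

A very small power of the height is enough to produce all the logarithms, as
is familiar from lower bounds in Manin's conjecture (see \cite{FLS18} for
example). In this range the interaction takes place on congruence covers of the
space of lattices whose level is small, and these have a uniform spectral gap.
So the group $\SL_{n+1}$ can be used even though it does not act on $X$. The
use of the space of lattices in Khintchine's theorem, and the thickening
argument in Lemma~\ref{lem:equi}, follow Kleinbock and Margulis
\cite{KM96,KM99}.

\textbf{Notation}: We put $N=n+1$ and $r=\rho-1$. The symbol $|\cdot|$ denotes
the maximum norm of a real vector, or the Lebesgue measure of a subset of
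$\R^n$. Implied constants may depend on $X$, on $H$, and on the data and the
number $\eta$ fixed below. They do not depend on the cube $I$ of
Section~\ref{sec:proof} unless a subscript says so.

\section{Preliminary Steps}
\subsection{Some Geometry}\label{subsec:geom}
Fix a big open set $W=\PP^n\setminus Z$ and regard it as an open subset of $X$.
Since $\Pic(W)=\Z$ and $W$ has no non-constant units, the prime divisors of $X$
outside $W$ freely generate the kernel of the surjection $\Pic(X)\to\Pic(W)$.
There are therefore exactly $r$ of them.

By removing from $X\setminus W$ a closed set of codimension at least two in
$X$, we obtain an open set $X^\circ\supset W$ with the following properties.
The complement $X^\circ\setminus W$ is a disjoint union of smooth prime
divisors $E_1,\ldots,E_r$, and the inclusion $W\subset\PP^n$ extends to a
morphism $\pi:X^\circ\to\PP^n$. The map $W\to\pi^{-1}(W)$ is a section of a
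separated morphism and has dense image, so $\pi^{-1}(W)=W$. Hence
$\pi(E_i)\subset Z$, and the Jacobian determinant of $\pi$ has divisor
$$a_1E_1+\cdots+a_rE_r,\qquad a_i\geq1.$$
Put $m=1+2\max(0,a_1,\ldots,a_r)$.

Let $\mathcal{Z}$ be the closure of $Z$ in $\PP^n_\Z$, and let
$\mathcal{C}\subset\mathbb{A}^N_\Z$ be the affine cone over $\mathcal{Z}$,
with the origin included. Then $\#\mathcal{C}(\F_p)\ll p^{N-2}$. Choose a
finite set of primes $S$ so large that
\begin{equation}\label{Slarge}
  \sum_{p\notin S}p^{-N}\#\mathcal{C}(\F_p)\leq\frac12,
\end{equation}
and so that the following hold over $\Z[1/S]$.
\begin{itemize}
\item The variety $X$ has a smooth projective model, which defines the metrics
of $H$ at all $p\notin S$. The set $X^\circ$ extends to an open subscheme
$\mathcal{X}^\circ$ of it, and the $E_i$ extend to disjoint divisors
$\mathcal{E}_i\subset\mathcal{X}^\circ$ which are smooth over $\Z[1/S]$.
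\item The morphism $\pi$ extends to $\mathcal{X}^\circ$, with Jacobian divisor
$\sum a_i\mathcal{E}_i$. It maps each $\mathcal{E}_i$ into $\mathcal{Z}$, and
maps the complement of the $\mathcal{E}_i$ isomorphically onto
$\PP^n\setminus\mathcal{Z}$.
\end{itemize}
Finally, fix a positive integer $q_0$ whose prime factors are the elements of
$S$, and a residue class $v^*\in(\Z/q_0\Z)^N$. We choose these so that for each
$p\in S$, every vector of $\Z_p^N$ in this class is primitive and represents a
point of $W(\Q_p)$. The points so represented form a compact set.

\subsection{Calculating the Local Densities}
For $p\notin S$, let $V_{i,p}\subset\mathcal{X}^\circ(\Z_p)$ be the set of
points at which a local equation for $\mathcal{E}_i$ has valuation exactly one.
Let $\Omega_{i,p}$ be the set of primitive vectors in $\Z_p^N$ which represent
a point of $\pi(V_{i,p})$.

\begin{lem}\label{lem:local}
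For each $p\notin S$, the sets $\Omega_{1,p},\ldots,\Omega_{r,p}$ are disjoint
unions of residue classes modulo $p^m$, and they reduce into
$\mathcal{C}(\F_p)$. The Haar measure of $\Omega_{i,p}$ is $p^{-a_i}g_i(p)$,
where
$$0\leq g_i(p)\ll\frac1p,\qquad
\sum_{p\leq z,\ p\notin S}g_i(p)=\log\log z+O(1)\quad(z\geq3).$$
\end{lem}
\begin{proof}
The $V_{i,p}$ are disjoint subsets of $W(\Q_p)$, on which $\pi$ is injective.
So the $\Omega_{i,p}$ are disjoint. They reduce into $\mathcal{C}(\F_p)$
because $\pi(\mathcal{E}_i)\subset\mathcal{Z}$.

At a point $x\in V_{i,p}$ the Jacobian of $\pi$ has valuation $a_i$. If
$y\equiv\pi(x)\pmod{p^{2a_i+1}}$, then Hensel's lemma gives a point
$x'\equiv x\pmod{p^{a_i+1}}$ with $\pi(x')=y$. Since $a_i+1\geq2$, we have
$x'\in V_{i,p}$. Thus $\Omega_{i,p}$ is a union of classes modulo $p^m$.

Give each residue disc of $\mathcal{X}^\circ(\Z_p)$ and of $\PP^n(\Z_p)$ its
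usual measure $p^{-n}$. Then $V_{i,p}$ has measure
$(1-1/p)p^{-n}\#\mathcal{E}_i(\F_p)$. Applying $\pi$ multiplies this by
$p^{-a_i}$, and passing to primitive vectors multiplies it by $1-1/p$. So the
Lang--Weil estimate gives
$$g_i(p)=\left(1-\frac1p\right)^2\frac{\#\mathcal{E}_i(\F_p)}{p^n}
=\frac{\nu_i(p)}{p}+O(p^{-3/2}),$$
where $\nu_i(p)$ is the number of primes of degree one above $p$ in the
algebraic closure of $\Q$ in $\Q(E_i)$. Mertens' theorem for this number field
completes the proof.
\end{proof}

From now on $\dd=(d_1,\ldots,d_r)$ denotes a tuple of positive integers whose
product $\langle\dd\rangle$ is squarefree and coprime to $q_0$. We write
$$\dd^a=\prod_id_i^{a_i},\qquad g(\dd)=\prod_i\prod_{p\mid d_i}g_i(p),\qquad
q_\dd=q_0\langle\dd\rangle^m.$$
Let $\Omega_\dd$ be the set of $v\in\Z^N$ such that $v\equiv v^*\pmod{q_0}$ and
$v\in\Omega_{i,p}$ whenever $p\mid d_i$. It is a union of residue classes
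modulo $q_\dd$, and its density is
\begin{equation}\label{density}
  \omega(\dd)=q_0^{-N}g(\dd)/\dd^a.
\end{equation}

\begin{lem}\label{lem:sum}
For all large $z$ we have
$\sum_{\langle\dd\rangle\leq z}g(\dd)\asymp(\log z)^r$.
\end{lem}
\begin{proof}
Let $\sum^{(y)}$ denote a sum over those $\dd$ which have no prime factor
greater than $y$. By Lemma~\ref{lem:local}, for $y\geq3$ we have
$$M(y):={\sum}^{(y)}g(\dd)=\prod_{p\leq y,\ p\notin S}
\Big(1+\sum_ig_i(p)\Big)\asymp(\log y)^r.$$
The choice $y=z$ gives the upper bound. Moreover
$${\sum}^{(y)}g(\dd)\log\langle\dd\rangle
\leq M(y)\sum_{p\leq y,\ p\notin S}\sum_ig_i(p)\log p\leq AM(y)\log y$$
for some constant $A\geq1$. With $y=z^{1/(2A)}$, the terms with
$\langle\dd\rangle>z$ therefore contribute at most half of $M(y)$. This gives
the lower bound.
\end{proof}

\begin{df}
A vector $v\in\Z^N$ has \emph{type} $\dd$ if $v\in\Omega_\dd$, and if $v$ does
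not reduce into $\mathcal{C}(\F_p)$ for any prime $p\nmid q_\dd$.
\end{df}

\begin{lem}\label{lem:height}
A vector has at most one type. A vector $v$ of type $\dd$ is primitive and
represents a point $x\in W(\Q)$. If $x$ lies in a compact set
$I\subset W(\R)$, then
$$H(x)\asymp_I|v|^N/\dd^a.$$
\end{lem}
\begin{proof}
The primes dividing $\langle\dd\rangle$ are exactly those $p\notin S$ for which
$v$ reduces into $\mathcal{C}(\F_p)$. For each of them, the index $i$ with
$p\mid d_i$ is determined by $v\in\Omega_{i,p}$. Thus the type is unique. The
definition ensures that $v$ is primitive at every prime, and that $x\in W$.

The anticanonical bundle of $W$ carries two families of metrics. One comes from
$X$ and gives the height $H(x)$. The other is the standard one on $\PP^n$ and
gives the height $|v|^N$. At the real place and at the primes of $S$, the ratio
of the two is a positive continuous function and $x$ is confined to a compact
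set. For $p\notin S$ we have $x\in\mathcal{X}^\circ(\Z_p)$, so the ratio of the
local factors is the $p$-adic absolute value of the Jacobian of $\pi$ at $x$.
This equals $p^{-a_i}$ if $p\mid d_i$, and $1$ if $p\nmid\langle\dd\rangle$.
\end{proof}

\subsection{Lattices with Level Structure}
Let $G=\SL_N(\R)$, let $\Gamma(q)\subset\SL_N(\Z)$ be the principal congruence
subgroup of level $q$, and let $\mu_q$ be the invariant probability measure on
$G/\Gamma(q)$. We write vectors of $\R^N$ as $y=(y_0,\overline{y})$ with
$\overline{y}\in\R^n$. For $\theta\in\R^n$ and $T\geq1$, define
$u_\theta,b_T\in G$ by
$$u_\theta y=(y_0,\overline{y}-y_0\theta),\qquad
b_Ty=(T^{-1}y_0,T^{1/n}\overline{y}).$$
Then $b_Tu_\theta b_T^{-1}=u_{T^{N/n}\theta}$. For a smooth function $\Phi$ on
$G/\Gamma(q)$, let $\|\Phi\|_\ell$ be the largest supremum norm of its
derivatives of order at most $\ell$. These are taken along a fixed basis of the
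Lie algebra, acting by left translation.

Since $N\geq3$, the matrix coefficients of smooth vectors decay at a uniform
exponential rate in all unitary representations of $G$ without invariant
vectors. See \cite{Oh02} and \cite[Section 2.4]{KM96}. In particular there are
$\delta_0>0$ and $\ell\geq1$ such that
\begin{equation}\label{mixing}
\int\Phi(b_Tg)\Psi(g)\,\rd\mu_q=\int\Phi\,\rd\mu_q\int\Psi\,\rd\mu_q
+O\left(T^{-\delta_0}\|\Phi\|_\ell\|\Psi\|_\ell\right),
\end{equation}
where $\delta_0$, $\ell$ and the implied constant depend only on $N$.

\begin{lem}\label{lem:equi}
There is a number $\delta>0$, depending only on $N$, such that for every
$\varphi\in C_c^\infty(\R^n)$ and every smooth $\Phi$ on $G/\Gamma(q)$ we have
$$\int_{\R^n}\varphi(\theta)\Phi(b_Tu_\theta)\,\rd\theta
=\int_{\R^n}\varphi\int\Phi\,\rd\mu_q
+O_\varphi\left(q^{N^2}T^{-\delta}\|\Phi\|_\ell\right).$$
\end{lem}
\begin{proof}
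Let $P\subset G$ be the stabiliser of the line $\overline{y}=0$, with left Haar
measure $\rd h$. The products $hu_\theta$ with $h\in P$ form an open subset of
$G$, on which a Haar measure of $G$ is given by $\rd h\,\rd\theta$. Let
$V_q\ll q^{N^2}$ be the volume of $G/\Gamma(q)$ for this measure.

For $0<\tau\leq1$, take a smooth function $\beta\geq0$ on $P$ of integral one,
supported within $\tau$ of the identity, whose derivatives of order at most
$\ell$ are $O(\tau^{-A})$. Here $A$ depends only on $N$. Let $\Psi$ be the
function on $G/\Gamma(q)$ obtained by summing the function
$hu_\theta\mapsto\beta(h)\varphi(\theta)$ over right translates by $\Gamma(q)$.
At each point only $O_\varphi(1)$ terms are non-zero, so
$\|\Psi\|_\ell\ll_\varphi\tau^{-A}$. Unfolding gives
$V_q\int\Psi\,\rd\mu_q=\int\varphi$ and
$$V_q\int\Phi(b_Tg)\Psi(g)\,\rd\mu_q
=\iint\beta(h)\varphi(\theta)\Phi(b_Thb_T^{-1}\cdot b_Tu_\theta)
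\,\rd h\,\rd\theta.$$
Conjugation by $b_T$ does not increase any matrix entry of $h-1$. So the right
hand side differs from the integral in the lemma by
$O_\varphi(\tau\|\Phi\|_1)$. Now apply (\ref{mixing}) to the left hand side
and take $\tau=T^{-\delta_0/(A+1)}$.
\end{proof}

We also need a mean value formula for pairs of vectors in residue classes.

\begin{lem}\label{lem:Siegel}
Let $\Omega,\Omega'\subset\Z^N$ be unions of residue classes modulo $q$, with
densities $\omega$ and $\omega'$. Let $f,f'\in C_c(\R^N)$ be non-negative. Then
$$\int\sideset{}{^*}\sum_{v\in\Omega,\ v'\in\Omega'}f(gv)f'(gv')\,\rd\mu_q(g)
=\omega\omega'\int_{\R^N}f\int_{\R^N}f',$$
where the star restricts the sum to linearly independent pairs.
\end{lem}
\begin{proof}
For $q=1$ this is the formula of Siegel and Rogers \cite{Sie45,Rog55}, which
holds because $N\geq3$. In general we may assume that $\Omega$ and $\Omega'$
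are single classes. The left hand side is then the integral of $f\otimes f'$
against a $G$-invariant measure on the set of independent pairs, and this
measure is locally finite by the case $q=1$. As $G$ acts transitively on such
pairs, the measure is $c(\Omega,\Omega')$ times Lebesgue measure.

Replace $f(y)$ and $f'(y)$ by $f(y/R)$ and $f'(y/R)$, and divide by $R^{2N}$.
For each $g$ the sum tends to $q^{-2N}\int f\int f'$ as $R\to\infty$. Hence
$c(\Omega,\Omega')\geq q^{-2N}$ by Fatou's lemma. By the case $q=1$, the
$q^{2N}$ constants $c(\Omega,\Omega')$ add up to one. So they all equal
$q^{-2N}$.
\end{proof}

\section{The Proof}\label{sec:proof}
\subsection{Choosing the Approximations}
Assume that (\ref{series}) diverges. We work in the affine chart of $\PP^n$
with coordinate $\theta(v)=\overline{v}/v_0$, and fix a closed cube
$I\subset(-1,1)^n\cap W(\R)$. Our goal is the estimate
\begin{equation}\label{goal}
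  |\mathcal{A}(\psi,\Upsilon)\cap I|\gg|I|,
\end{equation}
with a constant which is independent of $I$.

Let $\eta>0$ be small in terms of $N$, $m$ and $r$, and put
$$\sigma=2m\eta,\qquad\kappa=8Nm\eta.$$
We assume that $N^2m\eta<1/8$, so that $\kappa<1$. One further condition on
$\eta$ is imposed in Lemma~\ref{lem:close}. For a positive integer $j$ and a
tuple $\dd$ with $\langle\dd\rangle\leq2^{\eta j}$, we write
\begin{equation}\label{BTQ}
  B=2^j,\qquad T=B^{1/N},\qquad Q=(B\dd^a)^{1/N}.
\end{equation}
Note that $1\leq Q/T\leq B^\sigma$ and $q_\dd\ll B^{m\eta}$. By
(\ref{density}) and Lemma~\ref{lem:sum}, for large $j$ we have
\begin{equation}\label{mass}
  \sum_{\langle\dd\rangle\leq B^\eta}\omega(\dd)Q^N\asymp2^jj^r.
\end{equation}

Let $\mathcal{V}(j,\dd)$ be the set of vectors $v$ of type $\dd$ such that
\begin{enumerate}
\item[(i)] $Q<v_0\leq2Q$ and $\theta(v)\in I$,
\item[(ii)] the point represented by $v$ is not in $\Upsilon$,
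\item[(iii)] $c\cdot v\neq0$ for every $c\in\Z^N$ with
$0<|c|\leq T^{1/n}B^{-\sigma}$.
\end{enumerate}
Let $\mathcal{V}_j$ be the union of these sets over
$\langle\dd\rangle\leq B^\eta$. By Lemma~\ref{lem:height} the union is
disjoint, and there is a constant $C=C(I)\geq1$ such that the points
represented by $\mathcal{V}_j$ have height at most $C2^j$. We enlarge $C$ so
that $\dist(\theta,\theta')\leq C|\theta-\theta'|$ on $I$, and define
$$\varepsilon_j=\min\left(\frac{\psi(C2^j)}{C},\,(2^jj^r)^{-1/n}\right),
\qquad\lambda_j=2^{j/n}\varepsilon_j,\qquad w_j=2^jj^r\varepsilon_j^n.$$
The $\varepsilon_j$ are non-increasing. If $\theta\in I$ and
$v\in\mathcal{V}_j$ satisfy $|\theta-\theta(v)|\leq\varepsilon_j$, then $v$
represents a solution of (\ref{approx}) outside $\Upsilon$.

The terms of (\ref{series}) with $C2^j<k\leq C2^{j+1}$ add up to
$O_I(2^jj^r\psi(C2^j)^n)$. It follows that $\sum_jw_j=\infty$. Let $J$ be the
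set of $j\geq j_0$ with $w_j\geq j^{-2}$, where $j_0$ is sufficiently large in
terms of $I$ and $\Upsilon$. Then
\begin{equation}\label{J}
  \sum_{j\in J}w_j=\infty,\qquad\text{and}\qquad
  j^{-(r+2)}\leq\lambda_j\leq1\quad\text{for }j\in J.
\end{equation}
For $j\in J$ we consider the function
$$F_j(\theta)=\#\{v\in\mathcal{V}_j:|\theta-\theta(v)|\leq\varepsilon_j\}
\qquad(\theta\in\R^n).$$

\subsection{The First Moment}
We use two standard sieve bounds. The first is Ekedahl's sieve \cite{Eke91}, in
the form given in \cite[Theorem 3.3]{Bha14}. Since $\mathcal{C}$ has
codimension at least two, for $M\geq2$ the number of $v\in\Z^N$ with
$|v|\leq2Q$ which reduce into $\mathcal{C}(\F_p)$ for some prime $p>M$ is
\begin{equation}\label{Ekedahl}
  \ll Q^N/M+Q^{N-1}.
\end{equation}
The second is that a fixed thin subset of $\PP^n(\Q)$ contains
$O(Q^{N-1/2}\log Q)$ points represented by integer vectors with $|v|\leq2Q$.
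See \cite[Chapter 13]{Ser97}.

\begin{lem}\label{lem:first}
For $j\in J$ we have $\#\mathcal{V}_j\asymp|I|2^jj^r$. Hence
$\int F_j\asymp|I|w_j$.
\end{lem}
\begin{proof}
By (\ref{mass}) it is enough to show that
$\#\mathcal{V}(j,\dd)\asymp|I|\omega(\dd)Q^N$, uniformly in $\dd$. We may
assume that $\Omega_\dd$ is non-empty, in which case
\begin{equation}\label{omegalower}
  \omega(\dd)\geq q_\dd^{-N}\gg B^{-Nm\eta}\geq Q^{-1/8}.
\end{equation}
All the terms $o(1)$ below tend to zero as $j\to\infty$, uniformly in $\dd$.

The region defined by (i) is the dilate by $Q$ of a fixed convex set, and has
volume $V=(2^N-1)|I|Q^N/N$. Each residue class to a modulus $q\leq Q^{3/4}$ has
$(1+o(1))Vq^{-N}$ elements in it. So the region contains
$(1+o(1))\omega(\dd)V$ elements of $\Omega_\dd$, which proves the upper bound.

For the lower bound we remove the vectors which fail one of the other
conditions. Using the modulus $pq_\dd$ and (\ref{Slarge}), we see that at most
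$(1/2+o(1))\omega(\dd)V$ of them reduce into $\mathcal{C}(\F_p)$ for some prime
$p\leq Q^{1/2}$ with $p\nmid q_\dd$. By (\ref{Ekedahl}), the larger primes
remove $O(Q^{N-1/2})$ vectors. The set $\Upsilon\cap W(\Q)$ is thin in
$\PP^n(\Q)$, so (ii) removes $O_\Upsilon(Q^{N-1/2}\log Q)$ of the vectors of
type $\dd$.

It remains to treat (iii). If $c$ is primitive and $|c|\leq Q$, then the
lattice $c^\perp\cap\Z^N$ has determinant $\asymp|c|$ and successive minima
$O(Q)$. It therefore has $O(Q^n/|c|)$ elements with $|v|\leq2Q$. Summing over
$|c|\leq T^{1/n}B^{-\sigma}$, we find that (iii) removes
$$\ll Q^nTB^{-n\sigma}\leq Q^NB^{-2nm\eta}$$
vectors. Since $2n>N$, the last three quantities are all $o(\omega(\dd)V)$ by
(\ref{omegalower}).
\end{proof}

Condition (iii) is there to keep the lattice
$\Lambda_v=b_Tu_{\theta(v)}\Z^N$ from being too skew.

\begin{lem}\label{lem:skew}
Let $v\in\mathcal{V}_j$. Then $\Lambda_v$ has a basis of vectors of length
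$O(B^\sigma)$, and its non-zero vectors have length $\gg B^{-n\sigma}$.
\end{lem}
\begin{proof}
The dual lattice consists of the vectors
$$\left(T\,\frac{c\cdot v}{v_0},\ T^{-1/n}\overline{c}\right),
\qquad c\in\Z^N.$$
If $c\cdot v\neq0$, the first coordinate has size at least
$T/(2Q)\geq B^{-\sigma}/2$. If $c\neq0$ and $c\cdot v=0$, then
$|c|\leq n|\overline{c}|$ since $|\theta(v)|<1$, and so
$T^{-1/n}|\overline{c}|\geq B^{-\sigma}/n$ by (iii). Thus the first minimum of
the dual lattice is $\gg B^{-\sigma}$. By Mahler's transference theorem, all
the successive minima of $\Lambda_v$ are $O(B^\sigma)$. Their product is
$\asymp1$ by Minkowski's second theorem, and both claims follow.
\end{proof}

\subsection{Pairs of Distant Heights}
We turn to the second moment. Let $j\leq j'$ be elements of $J$, and let $B'$
and $Q'$ be attached to $(j',\dd')$ as in (\ref{BTQ}). Define
$$R(j,j')=\sum_{\substack{v\in\mathcal{V}_j,\ v'\in\mathcal{V}_{j'}\\v\neq v'}}
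\left|\{\theta\in\R^n:|\theta-\theta(v)|\leq\varepsilon_j,\
|\theta-\theta(v')|\leq\varepsilon_{j'}\}\right|.$$
When $j'$ is appreciably larger than $j$, we can fix $v$ and count the vectors
$v'$ directly.

\begin{lem}\label{lem:far}
If $j'\geq(1+\kappa)j$, then $R(j,j')\ll|I|w_jw_{j'}$.
\end{lem}
\begin{proof}
Fix $v\in\mathcal{V}_j$ and $\dd'$. A vector $v'\in\mathcal{V}(j',\dd')$
contributes only if $|\theta(v')-\theta(v)|\leq2\varepsilon_j$. In that case
$b_Tu_{\theta(v)}v'$ lies in the box
$$|y_0|\leq2Q'/T,\qquad|\overline{y}|\leq4\lambda_jQ'/T,$$
whose volume is $\ll Q'^N\varepsilon_j^n$.

We have $j\leq(1-\kappa/2)j'$, and hence
$Q'/T\geq(B'/B)^{1/N}\geq B'^{4m\eta}$. So every side of the box has length at
least $\lambda_jB'^{4m\eta}$. On the other hand, Lemma~\ref{lem:skew} shows
that $q_{\dd'}\Lambda_v$ has a fundamental domain of diameter
$O(B'^{3m\eta})$. By (\ref{J}), this is smaller than every side once $j_0$ is
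large. Each coset of $q_{\dd'}\Lambda_v$ therefore has
$O(q_{\dd'}^{-N}Q'^N\varepsilon_j^n)$ points in the box.

The set $\Omega_{\dd'}$ consists of $\omega(\dd')q_{\dd'}^N$ residue classes.
Summing over these classes and over $\dd'$, and using (\ref{mass}), we find
that $O(2^{j'}j'^r\varepsilon_j^n)$ vectors $v'$ contribute. Each contributes
at most $(2\varepsilon_{j'})^n$. Thus
$R(j,j')\ll\#\mathcal{V}_j\,\varepsilon_j^nw_{j'}$, and Lemma~\ref{lem:first}
gives the result.
\end{proof}

\subsection{Pairs of Similar Heights}
In the remaining range the box above can be too small to meet every residue
class. We must average over $v$ as well, and this is where Lemmas
\ref{lem:equi} and \ref{lem:Siegel} are needed.

\begin{lem}\label{lem:close}
If $j\leq j'<(1+\kappa)j$, then $R(j,j')\ll|I|w_jw_{j'}$.
\end{lem}
\begin{proof}
In this proof the constants in the exponents $O(\eta)$ depend only on $N$, $m$
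and $r$. Suppose that $v\in\mathcal{V}(j,\dd)$ and $v'\in\mathcal{V}(j',\dd')$
are distinct, and that
$$|\theta-\theta(v)|\leq\varepsilon_j,\qquad
|\theta-\theta(v')|\leq\varepsilon_{j'}.$$
Both vectors are primitive with positive first coordinate, so they are linearly
independent. Put $g=b_Tu_\theta$. We introduce three kinds of smooth majorant.

First, fix a non-negative $\varphi\in C_c^\infty(\R^n)$ which equals one on a
neighbourhood of $I$ and satisfies $\int\varphi\leq2|I|$. Then
$\varphi(\theta)=1$ if $j_0$ is large.

Secondly, $gv$ and $gv'$ lie in the respective boxes
\begin{align*}
  &|y_0|\leq2Q/T,&&|\overline{y}|\leq2Q\varepsilon_jT^{1/n},\\
  &|y_0|\leq2Q'/T,&&|\overline{y}|\leq2Q'\varepsilon_{j'}T^{1/n}.
\end{align*}
Here $Q\varepsilon_jT^{1/n}=\lambda_jQ/T$ and
$Q'\varepsilon_{j'}T^{1/n}=\lambda_{j'}(B/B')^{1/n}Q'/T$. By (\ref{J}) and the
assumption on $j'$, all the side lengths lie between $B^{-O(\eta)}$ and
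$B^{O(\eta)}$. By rescaling a fixed bump function, we obtain smooth functions
$f,f'\geq0$ which equal one on these boxes and are supported in their doubles.
They satisfy
\begin{equation}\label{intf}
  \int f\ll Q^N\varepsilon_j^n,\qquad\int f'\ll Q'^N\varepsilon_{j'}^n,
\end{equation}
and their derivatives of order at most $\ell$ are $\ll B^{O(\eta)}$.

Thirdly, we have $g\Z^N=u_\xi\Lambda_v$ with $\xi=B^{1/n}(\theta-\theta(v))$,
and $|\xi|\leq\lambda_j\leq1$. By Lemma~\ref{lem:skew}, there is a number
$t\asymp B^{-n\sigma}$, independent of $v$ and $\theta$, such that $g\Z^N$ has
no non-zero vector shorter than $t$. Let $\chi_1:\R^N\to[0,1]$ be smooth, equal
to one for $|y|\leq1/2$ and to zero for $|y|\geq1$. Let $\chi_0:\R\to[0,1]$ be
smooth, with $\chi_0(0)=1$ and $\chi_0=0$ on $[1,\infty)$. For $h\in G$ put
$$\chi(h)=\chi_0\Big(\sum_{z\in\Z^N\setminus\{0\}}\chi_1(hz/t)\Big).$$
Then $\chi(g)=1$. Moreover, if $h$ is in the support of $\chi$, then $h\Z^N$
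has no non-zero vector shorter than $t/2$.

Now let $q=q_\dd q_{\dd'}\ll B^{O(\eta)}$, and define a function on
$G/\Gamma(q)$ by
$$\Phi_{\dd,\dd'}(h)=\chi(h)
\sideset{}{^*}\sum_{z\in\Omega_\dd,\ z'\in\Omega_{\dd'}}f(hz)f'(hz').$$
We have shown that
$$R(j,j')\leq\sum_{\dd,\dd'}\int\varphi(\theta)
\Phi_{\dd,\dd'}(b_Tu_\theta)\,\rd\theta.$$
On the support of $\chi$, the sum defining $\chi$ has $O(1)$ non-zero terms,
each with bounded derivatives. The starred sum there has $\ll B^{O(\eta)}$
non-zero terms, each with derivatives $\ll B^{O(\eta)}$. Hence
$\|\Phi_{\dd,\dd'}\|_\ell\ll B^{O(\eta)}$.

Apply Lemma~\ref{lem:equi}. In the main term we use $\chi\leq1$,
Lemma~\ref{lem:Siegel} and (\ref{intf}). There are $\ll B^{O(\eta)}$ pairs
$(\dd,\dd')$, so we obtain
$$R(j,j')\ll|I|\sum_{\dd,\dd'}\omega(\dd)Q^N\varepsilon_j^n\cdot
\omega(\dd')Q'^N\varepsilon_{j'}^n+O_I\left(B^{O(\eta)-\delta/N}\right).$$
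The first term is $O(|I|w_jw_{j'})$ by (\ref{mass}). We take $\eta$ so small
that the second is $O_I(B^{-\delta/(2N)})$. Since $w_jw_{j'}\geq(2j)^{-4}$, it
is then at most $|I|w_jw_{j'}$ once $j_0$ is large.
\end{proof}

\subsection{The Divergence Case}
We can now prove Theorem~\ref{thm:main}(a). Suppose that
$v\in\mathcal{V}_j\cap\mathcal{V}_{j'}$. Its type $\dd$ is unique, and (i)
shows that $v_0^N/\dd^a$ lies in both $(2^j,2^{j+N}]$ and $(2^{j'},2^{j'+N}]$.
Hence $|j-j'|<N$. For each such $j'$, the terms with $v=v'$ contribute at most
$\int F_j$ to $\int F_jF_{j'}$.

Let $J'\subset J$ be a finite set with $w=\sum_{j\in J'}w_j\geq1$, and put
$F=\sum_{j\in J'}F_j$. Lemmas \ref{lem:first}, \ref{lem:far} and
\ref{lem:close} give
$$\int F\gg|I|w,\qquad\int F^2\ll|I|(w+w^2)\ll|I|w^2.$$
By the Cauchy--Schwarz inequality, the set where $F>0$ has measure $\gg|I|$. By
(\ref{J}), we may take the least element of $J'$ as large as we please. It
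follows that
$$\mathcal{L}=\{\theta\in\R^n:F_j(\theta)>0\text{ for infinitely many }j\in J\}$$
has measure $\gg|I|$.

Since $I$ is closed and $\varepsilon_j\to0$, we have $\mathcal{L}\subset I$.
The vectors in $\mathcal{V}_j$ are primitive and have $v_0>2^{j/N}$. So each
$\theta\in\mathcal{L}$ has infinitely many distinct solutions of
(\ref{approx}) outside $\Upsilon$, and (\ref{goal}) follows.

The constant in (\ref{goal}) does not depend on $I$. By Lebesgue's density
theorem, $\mathcal{A}(\psi,\Upsilon)$ therefore contains almost all of
$(-1,1)^n\cap W(\R)$. The same argument applies in each of the $N$ standard
charts of $\PP^n$, and the resulting sets cover $X(\R)$ up to a null set. This
proves Theorem~\ref{thm:main}(a).

\subsection{The Remaining Statements}
Assume (\ref{Manin}) and let $0<s\leq n$. Splitting into dyadic ranges and
using the monotonicity of $\psi$, we get
$$\sum_{x\in X(\Q)\setminus\Upsilon}\psi(H(x))^s
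\ll_\psi1+\sum_{j\geq1}2^jj^r\psi(2^j)^s
\ll_\psi1+\sum_{k\geq2}\psi(k)^s(\log k)^r.$$
Every tail of the family of balls in (\ref{approx}) with $x\notin\Upsilon$
covers $\mathcal{A}(\psi,\Upsilon)$. So if the last series converges, this set
has $s$-dimensional Hausdorff measure zero. This proves
Theorem~\ref{thm:main}(b) and the convergence half of
Theorem~\ref{thm:Jarnik}.

For the other half we use the mass transference principle of Beresnevich and
Velani \cite[Theorem 3]{BV06}. It applies to a sequence of balls with radii
$t_i\to0$ in a compact Riemannian manifold of dimension $n$. It states that if
almost every point lies in infinitely many of the concentric balls with radii
$t_i^{s/n}$, where $0<s<n$, then the set of points lying in infinitely many of
the original balls has infinite $s$-dimensional Hausdorff measure. In our case
the radii tend to zero by (\ref{Manin}), and the hypothesis is
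Theorem~\ref{thm:main}(a) for the function $\psi^{s/n}$. This proves
Theorem~\ref{thm:Jarnik}.

Finally, let $X$ be as in Theorem~\ref{thm:dP}. It is a blow-up of $\PP^2$ in
at most five rational points, so the divergence half follows from
Theorem~\ref{thm:main}(a). The bound (\ref{Manin}) holds with
$\Upsilon=Y(\Q)$ for some proper closed subset $Y\subset X$. This is due to
Batyrev and Tschinkel \cite{BT98} in degree at least six, where $X$ is toric,
and to de la Bret\`eche \cite{Bre02} in degree five. In degree four it is due
to Browning and Sofos \cite{BS19}, whose result covers all quartic del Pezzo
surfaces over $\Q$ with a rational point and a conic defined over $\Q$.

Suppose that (\ref{series}) converges, so that $\psi(t)\to0$. Since $X$ has
only finitely many points of bounded height, a point $\theta\notin Y(\R)$ has
only finitely many solutions of (\ref{approx}) in $Y(\Q)$. By
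Theorem~\ref{thm:main}(b), almost every $\theta$ has only finitely many other
solutions. This proves Theorem~\ref{thm:dP}.

\subsection{The Excluded Surface}\label{subsec:example}
We end by checking that $X=\PP^1\times\PP^1$ has to be left out. Here $\rho=2$,
and we may take $H(x_1,x_2)=H_0(x_1)^2H_0(x_2)^2$, where $H_0$ is the usual
height on $\PP^1$. Let $\psi(t)=t^{-1/2}/\log(2+t)$, for which (\ref{series})
diverges.

Consider the points with $H_0(x_1)\asymp2^{i_1}$ and $H_0(x_2)\asymp2^{i_2}$,
and put $j=i_1+i_2\geq2$ and $i=i_1-i_2$. Their balls have radius
$O(2^{-j}/j)$. There are $O(4^{i_1})$ values of $x_1$ and $O(4^{i_2})$ values
of $x_2$. Projecting to the two factors, we see that the union of these balls
has measure
$$\ll\min(1,2^i/j)\min(1,2^{-i}/j).$$
The sum of this over $i\in\Z$ is $O(j^{-2}\log j)$, which is summable over $j$.
So (\ref{approx}) has only finitely many solutions for almost all $\theta$,
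although Manin's conjecture holds for this surface.

\end{document}
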